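\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\title[Growth estimates in $C^1$ slit domains]{A short proof of the growth estimates\\ for harmonic functions in \texorpdfstring{$C^1$}{C1} slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Domingo-Pasarin, Hidalgo-Palencia, Mart\'inez and Torres-Latorre proved that positive harmonic functions vanishing on a curved $C^1$ slit grow like a square root at its edge, up to a factor
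\[
\exp\Big(\pm C\int_\rho^r\omega(s)\,\frac{ds}{s}\Big),
\]
where $\omega$ is the $C^1$ modulus of the slit. We give a short, elementary proof of their lower and upper bounds in full generality. It consists in differentiating one weighted mean of the solution and applying Gronwall's inequality. It needs no regularized coordinates, no barriers and no boundary Harnack principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Removing a hypersurface with boundary from $\R^n$, $n\ge2$, leaves a slit domain. The model slit is a half-hyperplane, and its complement carries an explicit positive harmonic function:
\[
\cH\coloneqq\{x_{n-1}\le0,\ x_n=0\},\qquad U(x)\coloneqq\operatorname{Re}\sqrt{x_{n-1}+ix_n}.
\]
Domingo-Pasarin, Hidalgo-Palencia, Mart\'inez and Torres-Latorre \cite{DHMT} recently estimated how far solutions can depart from this square-root growth when the slit is curved and only $C^1$. Their proof, the only one we know of, builds a flattening map with controlled second derivatives and uses it to construct barriers at each scale. These are then compared through an almost positivity property and the boundary Harnack principle.

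We show that all four steps can be dropped. The point is to use $U$ as a test function instead of a barrier. A test function is differentiated only once, so the obvious Lipschitz flattening is good enough.

\subsection{Main results}

The setting is that of \cite{DHMT}. Write $x=(x',x_n)=(x'',x_{n-1},x_n)$, and let $B_t$, $B'_t$, $B''_t$ be the balls of radius $t$ about the origin in $\R^n$, $\R^{n-1}$, $\R^{n-2}$. Given Lipschitz functions $\gamma:\R^{n-2}\to\R$ and $\Gamma:\R^{n-1}\to\R$ with $\gamma(0)=\Gamma(0)=0$ (so $\gamma=0$ if $n=2$), put
\[
\cS\coloneqq\{x_{n-1}\le\gamma(x''),\ x_n=\Gamma(x')\},\qquad \Omega\coloneqq\R^n\setminus\cS .
\]
As in \cite{DHMT}, the coordinates are such that $\nabla\gamma(0)=0$ and $\nabla\Gamma(0)=0$. Then $\Omega$ has \emph{$C^1$-modulus $\omega$ at $0$} if
\[
\|\nabla\gamma\|_{L^\infty(B''_t)}\le\omega(t)\quad\text{and}\quad\|\nabla\Gamma\|_{L^\infty(B'_t)}\le\omega(t)\qquad\text{for }0<t<t_0 .
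\]
Here $\omega$ is non-decreasing, $\omega(0^+)=0$, and the threshold $t_0\le1$ counts as part of $\omega$. By a \emph{solution} of
\begin{equation}\label{eq:problem}
-\Delta u=f\quad\text{in }\Omega\cap B_1,\qquad u=g\quad\text{on }\cS\cap B_1,
\end{equation}
we mean a function $u\in C(B_1)\cap H^1_{\mathrm{loc}}(\Omega\cap B_1)$ that satisfies the equation weakly and the boundary condition pointwise. This includes the weak solutions of \cite{DHMT}, which are continuous up to the slit. Since $\cS$ is a null set, we regard $f$ as a function on $B_1$.

The first theorem contains the lower bound of \cite{DHMT}. Our argument gives the reverse inequality at the same time.

\begin{theorem}[Hopf--Ole\u{\i}nik type bound]\label{th:lower}
Suppose that $\Omega$ has $C^1$-modulus $\omega$ at $0$, and let $0<\alpha_0<\pi$ and $0<\beta_0<\pi/2$. There are $C=C(n,\alpha_0,\beta_0)$ and $r_0=r_0(n,\omega,\alpha_0,\beta_0)>0$ with the following property. Let $u\ge0$ solve \eqref{eq:problem} with $f=0$ and $g=0$, and let
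\begin{equation}\label{eq:e}
e=(e''\sin\beta,\ \cos\alpha\cos\beta,\ \sin\alpha\cos\beta),\qquad |e''|=1,\quad|\alpha|\le\alpha_0,\quad|\beta|\le\beta_0
\end{equation}
(for $n=2$, read $e=(\cos\alpha,\sin\alpha)$). Then, for $0<\rho<r<r_0$,
\[
\frac1C\,\frac{u(re)}{\sqrt r}\exp\Big(-C\int_\rho^r\omega(s)\frac{ds}{s}\Big)
\le\frac{u(\rho e)}{\sqrt\rho}\le
C\,\frac{u(re)}{\sqrt r}\exp\Big(C\int_\rho^r\omega(s)\frac{ds}{s}\Big).
\]
\end{theorem}

The second theorem allows sign changes, a source term and boundary values.

\begin{theorem}[Boundary growth]\label{th:upper}
Suppose that $\Omega$ has $C^1$-modulus $\omega$ at $0$, and let $p>\frac{2n}3$. There are $C=C(n,p)$ and $r_0=r_0(\omega)>0$ with the following property. Let $u$ solve \eqref{eq:problem}, where $f\in L^p(B_1)$ and, for some non-decreasing $\omega_g$,
\[
|g-g(0)|\le\sqrt t\,\omega_g(t)\quad\text{on }\cS\cap B_t,\qquad 0<t<r_0 .
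\]
Then, for $0<\rho<r<r_0$,
\begin{multline*}
\frac{\|u-g(0)\|_{L^\infty(B_\rho)}}{\sqrt\rho}
\le C\left(\frac{\|u-g(0)\|_{L^\infty(B_r)}}{\sqrt r}+r^{\frac32-\frac np}\|f\|_{L^p(B_r)}+\int_\rho^r\omega_g(s)\frac{ds}{s}\right)\\
\times\exp\Big(C\int_\rho^r\omega(s)\frac{ds}{s}\Big).
\end{multline*}
\end{theorem}

\begin{remark}[Comparison with the original statements]
In \cite[Theorems 1.4 and 1.6]{DHMT} the norm of $f$ is taken on $B_{2r}$, and the integrals run over $(a\rho,ar)$ with $a=8$, $64$ or $256$. For any modulus, $\int_{a\rho}^{ar}\omega(s)\frac{ds}s=\int_\rho^r\omega(as)\frac{ds}s$ is non-decreasing in $a$. Hence Theorems~\ref{th:lower} and~\ref{th:upper} imply those statements, with the same dependence of the constants. The regularity and Dini corollaries in \cite{DHMT} are deduced there from the two statements, and we do not repeat that deduction.
\end{remark}

\subsection{Key ideas of the proof}

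If $u$ is harmonic off $\cH$ and vanishes on $\cH$, Green's formula shows that
\[
m(t)=t^{-n-1}\int_{B_t}u\,U
\]
does not depend on $t$. For a curved slit we form the same mean after flattening. The flattening changes the Dirichlet form at scale $t$ by a relative error of order $\omega$. Testing the equation with $(t^2-|x|^2)_+U$ therefore gives
\[
|t\,m'(t)|\le C\,\omega(4t)\;t^{-1/2}\sup_{B_{4t}}|u| .
\]
When $u\ge0$, the three quantities $m(t)$, $t^{-1/2}\sup_{B_{4t}}u$ and $t^{-1/2}u(te)$ are comparable. Thus $|(\log m)'(t)|\le C\omega(4t)/t$, and integration gives Theorem~\ref{th:lower}. For Theorem~\ref{th:upper} we apply one side of the same computation to the subsolution $(|u|-G)_+$, where the constant $G$ bounds the boundary values at the current scale.

\subsection{Historical comments}

Square-root expansions for slits contained in a hyperplane, with a $C^{1,\alpha}$ or smoother edge, are due to De Silva and Savin \cite{DS16}. The estimates for curved $C^1$ slits are due to \cite{DHMT}, where a fuller history can be found. Only the proof is new here, and its ingredients have classical ancestors.

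Averaging a subharmonic function against the positive homogeneous harmonic function of a model domain is a standard device in Phragm\'en--Lindel\"of theory; see Ahlfors \cite{Ahl} for the half-plane. Exponential correction factors for divergence-form equations were obtained by Kozlov and Maz'ya \cite{KM} at a boundary point, and by Maz'ya and McOwen \cite{MM} at an interior point. These authors derive an ordinary differential equation for the leading spherical component of the solution, coupled to an equation for the remainder. Our inequality for $m$ is a crude relative of theirs, in which no remainder has to be analyzed because $m$ controls the whole solution.

That control comes from Lemma~\ref{lem:sup}, a weighted local maximum principle in the spirit of Domar \cite{Dom}. Lemma~\ref{lem:carleson} is a case of Carleson's estimate. Deriving it from such a principle and the interior Harnack inequality is a known argument; see \cite{AHL} and \cite[Section~2, Step~2]{DS20}. We prove both lemmas in full. The final summation over geometric scales for Theorem~\ref{th:upper} is the usual one, also used in \cite{DHMT}.

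\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the flattening, the mean and the truncation. Section~\ref{sec:means} proves three estimates at unit scale. Section~\ref{sec:C1} rescales them to obtain both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and setting}

The function $U$ is continuous, non-negative, homogeneous of degree $\frac12$, harmonic off $\cH$ and zero on $\cH$. With $z=x_{n-1}+ix_n$ we have $|\nabla U|^2=1/(4|z|)$, so $U\in H^1_{\mathrm{loc}}(\R^n)$. Since $x_n=2U\operatorname{Im}\sqrt z$,
\begin{equation}\label{eq:U}
|x_n|\le U(x)\qquad\text{in }B_{1/4}.
\end{equation}

We flatten the slit by
\[
\Phi(y)\coloneqq\big(y'',\ y_{n-1}-\gamma(y''),\ y_n-\Gamma(y')\big),\qquad\text{and set}\quad h(y)\coloneqq|y_n-\Gamma(y')| .
\]
The map $\Phi$ is a composition of two shears. It is a bi-Lipschitz, measure-preserving bijection of $\R^n$, and $\Phi(\cS)=\cH$. Call the slit \emph{$\eps$-flat} if
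\[
\|\nabla\gamma\|_{L^\infty(B''_1)}\le\eps,\qquad\|\nabla\Gamma\|_{L^\infty(B'_1)}\le\eps,\qquad\eps\le\tfrac1{10}.
\]
In that case
\begin{equation}\label{eq:Phi}
|D\Phi-I|\le2\eps\ \text{ a.e.\ in }B_1,\qquad|\Phi(y)-y|\le2\eps|y|\ \text{ in }B_1 .
\end{equation}
Inverting the two shears gives $|\Phi^{-1}(x)-x|\le3\eps|x|$ in $B_{1/3}$. Therefore
\begin{equation}\label{eq:balls}
\Phi(B_{1/8})\subset B_{1/4},\qquad\Phi^{-1}(B_{1/3})\subset B_{1/2}.
\end{equation}

We measure the size of a function $u$ at scale $t$ in two ways:
\[
M_u(t)\coloneqq t^{-1/2}\sup_{B_t}|u|,\qquad
m_u(t)\coloneqq t^{-n-1}\int_{B_t}|u\circ\Phi^{-1}|\,U\,dx .
\]
For an $\eps$-flat slit, \eqref{eq:balls} gives
\begin{equation}\label{eq:trivial}
m_u(t)\le C(n)\sup_{B_1}|u|\qquad\text{for }\tfrac1{64}\le t\le\tfrac14 .
\end{equation}

For $0<\lambda<t_0$, let $u_\lambda(y)\coloneqq\lambda^{-1/2}u(\lambda y)$. If $u$ solves \eqref{eq:problem}, then $u_\lambda$ is a bounded solution for the slit $\lambda^{-1}\cS$, with right-hand side $f_\lambda(y)=\lambda^{3/2}f(\lambda y)$. This slit has flattening $\lambda^{-1}\Phi(\lambda\,\cdot)$, and it is $\omega(\lambda)$-flat once $\omega(\lambda)\le\frac1{10}$. Computing $m_{u_\lambda}$ with that flattening, we have
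\begin{equation}\label{eq:scaling}
M_{u_\lambda}(t)=M_u(\lambda t),\qquad m_{u_\lambda}(t)=m_u(\lambda t),\qquad
\|f_\lambda\|_{L^p(B_1)}=\lambda^{\frac32-\frac np}\|f\|_{L^p(B_\lambda)} .
\end{equation}

\subsection{Auxiliary results}

Let $p>n/2$ and write $\|f\|_p\coloneqq\|f\|_{L^p(B_1)}$. Besides the interior Harnack inequality, we use three textbook facts (see \cite[Chapters 2 and 7]{GT}).
\begin{itemize}
\item[(a)] If $u\ge0$ is harmonic in $B_s(y)$, then $|\nabla u(y)|\le\frac ns\,u(y)$.
\item[(b)] If $w$ is continuous and $-\Delta w\le|f|$ weakly in $B_1$, then
\[
w(y)\le\frac1{|B_s|}\int_{B_s(y)}w+C(n,p)\|f\|_p\qquad\text{whenever }B_s(y)\Subset B_1 .
\]
Indeed, $w$ minus the Newtonian potential of $|f|\mathbf 1_{B_1}$ is subharmonic, and H\"older's inequality bounds that potential by $C\|f\|_p$ in $B_1$.
\item[(c)] Let $D$ be bounded and open. If $\psi\in H^1(D)\cap C(\overline D)$ is non-negative and vanishes on $\partial D$, then it is a limit, in $H^1$ and uniformly, of non-negative functions in $C_c^\infty(D)$ (mollify $(\psi-\delta)_+$). So $\psi$ may be used as a test function in $D$.
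\end{itemize}

Truncation removes the boundary values and produces a subsolution across the slit.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $u$ be a bounded solution of \eqref{eq:problem}, and let $G$ be a constant with $|g|\le G$ on $\cS\cap B_1$. Then $w\coloneqq(|u|-G)_+$ vanishes on $\cS\cap B_1$, belongs to $H^1_{\mathrm{loc}}(B_1)$, and satisfies
\[
-\Delta w\le|f|\ \text{ in }B_1,\qquad
\|\nabla w\|_{L^2(B_{1/2})}\le C(n,p)\Big(\sup_{B_1}w+\|f\|_p\Big).
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ and let $q$ be either of the functions $\pm u-G-\delta$. Test its equation with $\chi\min\{kq_+,1\}$, where $0\le\chi\in C_c^\infty(\Omega\cap B_1)$, and let $k\to\infty$. This gives $-\Delta q_+\le|f|\mathbf 1_{\{q>0\}}$. Adding the two cases, we see that $w_\delta\coloneqq(|u|-G-\delta)_+$ satisfies $-\Delta w_\delta\le|f|$ in $\Omega\cap B_1$.

By continuity, $w_\delta$ vanishes in a neighborhood of $\cS\cap B_1$. Hence $w_\delta\in H^1_{\mathrm{loc}}(B_1)$, and the inequality holds in all of $B_1$. Testing it with $\chi^2w_\delta$, now for any $\chi\in C_c^\infty(B_1)$, gives Caccioppoli's inequality
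\[
\int\chi^2|\nabla w_\delta|^2\le4\int w_\delta^2|\nabla\chi|^2+2\int|f|\chi^2w_\delta .
\]
So $w_\delta\to w$ uniformly and weakly in $H^1_{\mathrm{loc}}(B_1)$ as $\delta\to0$. Both conclusions follow in the limit, the second by taking $\chi=1$ on $B_{1/2}$.
\end{proof}

\section{Weighted means in Lipschitz slit domains}\label{sec:means}

In this section the slit is $\eps$-flat, and $u$ and $w$ are as in Lemma~\ref{lem:trunc}. The \emph{positive harmonic case} is the case $u\ge0$, $f=0$, $G=0$; there $w=u$, and we take $p=\infty$. Constants depend only on $n$ and $p$ unless we say otherwise.

\subsection{The derivative of the mean}

The following computation is the core of the proof.

\begin{lemma}\label{lem:mean}
The function $m_w$ is $C^1$ on $(0,\frac13)$, and for $\frac1{64}\le t\le\frac14$,
\[
m_w'(t)\ge-C\Big(\eps\sup_{B_1}w+\|f\|_p\Big).
\]
In the positive harmonic case, $|m_u'(t)|\le C\eps\sup_{B_1}u$ for the same $t$.
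\end{lemma}

\begin{proof}
Let $v\coloneqq w\circ\Phi^{-1}$. By \eqref{eq:balls}, $v\in H^1(B_{1/3})$; it is continuous, non-negative and zero on $\cH$. Differentiating $m_w(t)=t^{-1/2}\int_{B_1}v(tx)U(x)\,dx$ gives
\[
t^{n+2}m_w'(t)=\int_{B_t}\big(x\cdot\nabla v-\tfrac12v\big)\,U\,dx .
\]
This is immediate for smooth $v$, and extends to $v\in H^1(B_{1/3})$ by density.

Fix $t\in[\frac1{64},\frac14]$, and set $\eta\coloneqq\frac12(t^2-|x|^2)_+$ and $\varphi\coloneqq\eta U$. In $B_t$ we have $\nabla\eta=-x$ and $x\cdot\nabla U=\frac12U$, so
\[
\big(x\cdot\nabla v-\tfrac12v\big)\,U=\nabla U\cdot\nabla(\eta v)-\nabla v\cdot\nabla\varphi .
\]
The first term on the right integrates to zero by (c), since $U$ is harmonic in $B_t\setminus\cH$ and $\eta v$ vanishes on the boundary of that set. For the second, let $\psi\coloneqq\varphi\circ\Phi$ and $A\coloneqq(D\Phi\,D\Phi^{\top})\circ\Phi^{-1}$. As $\Phi$ preserves measure, $\int\nabla w\cdot\nabla\psi\,dy=\int A\nabla v\cdot\nabla\varphi\,dx$. Therefore
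\begin{equation}\label{eq:identity}
t^{n+2}m_w'(t)=-\int_{B_{1/2}}\nabla w\cdot\nabla\psi\,dy+\int_{B_t}(A-I)\nabla v\cdot\nabla\varphi\,dx .
\end{equation}

By \eqref{eq:Phi} and \eqref{eq:balls}, $|A-I|\le5\eps$ in $B_t$ and $\|\nabla v\|_{L^2(B_t)}\le2\|\nabla w\|_{L^2(B_{1/2})}$. Also $\|\nabla\varphi\|_{L^2}\le C$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:trunc}, the last integral in \eqref{eq:identity} has absolute value at most $C\eps(\sup_{B_1}w+\|f\|_p)$.

Finally, $0\le\psi\le1$, and $\psi$ is a test function in $\Omega\cap B_{1/2}$ by (c). Thus $\int\nabla w\cdot\nabla\psi\le\int|f|\psi\le C\|f\|_p$ in general, and $\int\nabla w\cdot\nabla\psi=0$ in the positive harmonic case.
\end{proof}

\subsection{Comparison of the mean with pointwise values}

The weight $U$ vanishes on the slit. The mean still controls the supremum, because a subsolution cannot concentrate in a thin layer.

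\begin{lemma}\label{lem:sup}
For every $N\ge1$,
\begin{equation}\label{eq:supN}
\sup_{B_{1/16}}w\le C(n,p,N)\Big(\int_{B_{1/8}}w\,h^N+\|f\|_p\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:sup}
\sup_{B_{1/16}}w\le C\big(m_w(\tfrac14)+\|f\|_p\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the maximum of $(\frac18-|y|)^{n+N}w(y)$ over $\overline{B_{1/8}}$. It suffices to bound $Q$, and we may assume $Q>0$. Let $y$ be a maximum point and $s\coloneqq\frac12(\frac18-|y|)$. By maximality, $w\le2^{n+N}w(y)$ in $B_s(y)$.

For $\theta>0$, Fubini's theorem shows that $B_s(y)\cap\{h<\theta s\}$ has measure at most $2\theta s|B'_s|=C_n\theta|B_s|$. Splitting the integral in (b) between this layer and its complement, we get
\[
w(y)\le C_n\theta\,2^{n+N}w(y)+\frac1{|B_s|(\theta s)^N}\int_{B_{1/8}}w\,h^N+C\|f\|_p .
\]
Choose $\theta$ with $C_n\theta\,2^{n+N}=\frac12$, absorb the first term, and multiply by $(2s)^{n+N}\le1$. This bounds $Q$ and proves \eqref{eq:supN}.

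For \eqref{eq:sup}, take $N=1$ and substitute $x=\Phi(y)$. Then $h$ becomes $|x_n|$, and \eqref{eq:balls} and \eqref{eq:U} give $\int_{B_{1/8}}wh\le m_w(\frac14)$.
\end{proof}

A larger $N$ bounds a positive harmonic function by its value at a single point.

\begin{lemma}\label{lem:carleson}
There are $\eps_0\in(0,\frac1{10}]$ and $C$, depending only on $n$, $\alpha_0$ and $\beta_0$, such that in the positive harmonic case with $\eps\le\eps_0$,
\[
\sup_{B_{1/16}}u\le C\,u(e/64)\qquad\text{for every $e$ as in \eqref{eq:e}.}
\]
\end{lemma}

\begin{proof}
Let $E$ consist of all the points $e/64$ together with $\overline{B_{1/2}}\cap\{|y_n|\ge\frac18\}$. This is a compact subset of the connected open set $B_1\setminus\cH$. Fix a connected open set $D$ with $E\subset D\Subset B_1\setminus\cH$, and take $2\eps_0<\dist(D,\cH)$. By \eqref{eq:Phi}, every point of $\cS\cap B_1$ lies within $2\eps$ of $\cH$, so $u$ is harmonic in $D$. The interior Harnack inequality gives $u\le Cu(e/64)$ on $E$.

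Now let $y\in B_{1/8}$ with $h(y)>0$. Move vertically away from the graph of $\Gamma$ along
\[
z_\tau\coloneqq(y',\Gamma(y')\pm\tau),\qquad h(y)\le\tau\le\tfrac14,
\]
with the sign for which $z_{h(y)}=y$. This segment lies in $B_{1/2}$ and ends in $E$. Since $h$ is $2$-Lipschitz in $B_1$ and vanishes on $\cS$, we have $B_{\tau/2}(z_\tau)\subset\Omega\cap B_1$. By (a), $|\nabla u(z_\tau)|\le\frac{2n}\tau u(z_\tau)$, so $\tau^{2n}u(z_\tau)$ is non-decreasing in $\tau$. Hence
\[
h(y)^{2n}u(y)\le u(z_{1/4})\le Cu(e/64).
\]
The lemma now follows from \eqref{eq:supN} with $N=2n$.
\end{proof}

\section{Boundary behavior in \texorpdfstring{$C^1$}{C1} slit domains}\label{sec:C1}

We apply Section~\ref{sec:means} to the functions $u_\lambda$ and translate back by \eqref{eq:scaling}. We write $M=M_u$ and $m=m_u$.

\subsection{Proof of Theorem~\ref{th:lower}}

Constants here depend only on $n$, $\alpha_0$ and $\beta_0$, and $a\lesssim b$ means $a\le Cb$. Choose $r_0$ with $64r_0<t_0$ and $\omega(64r_0)\le\eps_0$. For $0<t<r_0$,
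\begin{equation}\label{eq:chain}
M(4t)\lesssim\frac{u(te)}{\sqrt t}\le M(t)\lesssim M(t/4)\lesssim m(t)\lesssim M(4t).
\end{equation}
The first inequality is Lemma~\ref{lem:carleson} for $u_{64t}$, and the second is trivial. The third is the first two with $t/4$ in place of $t$. The last two are \eqref{eq:sup} and \eqref{eq:trivial} for $u_{4t}$. So all the quantities in \eqref{eq:chain} are comparable.

Lemma~\ref{lem:mean} for $u_{4t}$, at radius $\frac14$, now gives
\[
|t\,m'(t)|\lesssim\omega(4t)M(4t)\lesssim\omega(4t)\,m(t).
\]
By Gronwall's inequality, $\exp(-CJ)\,m(r)\le m(\rho)\le\exp(CJ)\,m(r)$, where
\[
J\coloneqq\int_{4\rho}^{4r}\omega(s)\frac{ds}s\le\int_\rho^r\omega(s)\frac{ds}s+\eps_0\log4 .
\]
Since $m(t)$ is comparable to $u(te)/\sqrt t$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:upper}}

Constants here depend only on $n$ and $p$. Subtracting a constant from $u$, we may assume $g(0)=0$. Choose $r_0<t_0$ with $\omega(r_0)\le\frac1{10}$, fix $0<\rho<r<r_0$, and put $\lambda_k\coloneqq16^{-k}r$ and
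\begin{gather*}
M_k\coloneqq M(\lambda_k),\qquad m_k\coloneqq m(\lambda_k/4),\qquad\omega_k\coloneqq\omega(\lambda_k),\\
d_k\coloneqq\omega_g(\lambda_k)+\lambda_k^{\frac32-\frac np}\|f\|_{L^p(B_r)} .
\end{gather*}

For a given $k$, take $G=\omega_g(\lambda_k)$ and $w=(|u_{\lambda_k}|-G)_+$. Then $0\le|u_{\lambda_k}|-w\le G$, so by \eqref{eq:trivial} the means of $u_{\lambda_k}$ and $w$ differ by at most $CG$ on $[\frac1{64},\frac14]$. Integrating Lemma~\ref{lem:mean} over this interval, and applying \eqref{eq:sup}, we obtain respectively
\begin{equation}\label{eq:steps}
m_{k+1}\le m_k+C(\omega_kM_k+d_k),\qquad M_{k+1}\le C(m_k+d_k).
\end{equation}

Let $K\ge0$ be the largest integer with $\lambda_K\ge\rho$, so that $M(\rho)\le4M_K$. If $K=0$ we are done. Otherwise, note that $M_1\le4M(r)$, and that $m_1\le CM_1$ by \eqref{eq:trivial}. Summing the first inequality in \eqref{eq:steps} and inserting the result in the second gives
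\[
M_k\le R_k\coloneqq C\Big(M(r)+\sum_{j=1}^Kd_j+\sum_{j=1}^{k-1}\omega_jM_j\Big),\qquad1\le k\le K .
\]
Then $R_{k+1}=R_k+C\omega_kM_k\le(1+C\omega_k)R_k$, and so
\[
M(\rho)\le4R_K\le4C\Big(M(r)+\sum_{j=1}^Kd_j\Big)\exp\Big(C\sum_{j=1}^K\omega_j\Big).
\]
By monotonicity, $\omega_j\le\int_{\lambda_j}^{\lambda_{j-1}}\omega(s)\frac{ds}s$, and likewise for $\omega_g$. The terms involving $f$ form a convergent geometric series, because $\frac32-\frac np>0$. Hence
\[
\sum_{j=1}^K\omega_j\le\int_\rho^r\omega(s)\frac{ds}s,\qquad
\sum_{j=1}^Kd_j\le\int_\rho^r\omega_g(s)\frac{ds}s+Cr^{\frac32-\frac np}\|f\|_{L^p(B_r)},
\]
which completes the proof. \qed

\end{document}
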